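\documentclass[11pt,oneside]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}

\title{Bounding the Dehn surgery number with a characteristic sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Piccirillo showed that certain surgeries on links of two torus knots are not Dehn surgery on any knot in the three-sphere. We give a shorter proof. It still rests on Furuta's 10/8-theorem, but it needs no cabling, continued fractions or characteristic sublink calculus. The main point is that there are only finitely many lens spaces of a given order.
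\end{abstract}

\section{Introduction}

By the theorem of Lickorish and Wallace \cite{Lic,Wall}, a closed, connected, oriented 3-manifold can be presented as Dehn surgery on a link in $S^3$. The least number of components in such a presentation is its \emph{Dehn surgery number}. When the fundamental group has weight one, the evident algebraic lower bounds cannot show that this number exceeds one.

Finer obstructions were found by Boyer and Lines \cite{BL} in 1990, from the Casson invariant, and then by Auckly \cite{Auck}, from gauge theory. Later examples came from Heegaard Floer homology \cite{HKL,HL,HKMP}, the Rohlin invariant \cite{HKMP} and $SU(2)$ character varieties \cite{SZ}. In 2024, Liu and Piccirillo \cite{LP} obtained an obstruction from Furuta's 10/8-theorem \cite{Furuta}, and in 2025 Azarpendar \cite{Aza} carried their method over to chainmail links. In 2026, Daemi, X.~Liu and Miller Eismeier \cite{DLM} used instanton homology to find homology spheres with arbitrarily large Dehn surgery number.

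This note simplifies the proof of the theorem of Liu and Piccirillo. For a positive odd integer $n$, let $L_n=K_1\cup K_2$ be the link of \cite[Figure 1]{LP}. Both components are the torus knot $T(n,n+1)$, and their linking number is $\pm1$. We use nothing else, so $L_n$ may be any link with these two properties. Surgery on a knot is allowed to have any rational slope.

\begin{theorem}[{\cite[Theorem 1.1]{LP}}]\label{thm:main}
Fix odd integers $p$ and $q$. If $n$ is odd and sufficiently large, then no Dehn surgery on a knot in $S^3$ yields $S^3_{p,q}(L_n)$.
\end{theorem}

The linking matrix gives $H_1(S^3_{p,q}(L_n))\cong\Z/(pq-1)$, so the choice $(p,q)=(2k+1,1)$ has the following consequence.

\begin{corollary}[{\cite[Corollary 1.2]{LP}}]
Fix $k\in\Z$. For all large odd $n$, the manifold $S^3_{2k+1,1}(L_n)$ has the homology of $L(2k,1)$ and Dehn surgery number two.
\end{corollary}

Homology determines the numerator $s$ of a putative slope $s/t$, but it does not bound $t$. The proof in \cite{LP} treats $s=0$ separately. For $s\neq0$ it adds a summand $L(t,s)$ in order to pass to an integral surgery on a cable. Infinitely many lens spaces arise in this way, so their spin fillings must be built, and their size estimated, by a continued fraction algorithm. The characteristic sublink calculus then supplies a filling for each spin structure on $S^3_{p,q}(L_n)$.

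We make two changes. First, we use $L(s,t)$ in place of $L(t,s)$. Two 2-handles join it to the $s/t$-surgery on any knot, and for fixed $s$ it ranges over a finite set. Hence arbitrary spin fillings will do, and there is nothing to estimate. Second, we glue in the trace of $L_n$ as it stands, although it is not spin. The Wu formula then locates a characteristic sphere, and no spin structures on $S^3_{p,q}(L_n)$ have to be listed, followed through Kirby moves, or matched.

From \cite{LP} we keep the plan of contradicting Furuta's theorem on a closed manifold, and the unknotting of $T(n,n+1)$ by one blow-up. Both appear earlier in the slicing obstruction of Donald and Vafaee \cite{DV}. The proof in \cite{LP} also yields explicit bounds on $n$. We give one in Remark \ref{rem:explicit}, which is not needed for the theorem.

\section{Preliminaries}

All 4-manifolds are smooth, compact, connected and oriented. We use elementary Kirby calculus \cite[Chapter 5]{GS}, the classical fact that every closed spin 3-manifold is the spin boundary of a spin 4-manifold \cite[Theorem 5.7.14]{GS}, and the following theorem.

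\begin{theorem}[{\cite[Theorem 1]{Furuta}}]\label{thm:furuta}
A closed spin 4-manifold with indefinite intersection form satisfies $4b_2\geq5|\sigma|+8$.
\end{theorem}

If $N$ is any closed spin 4-manifold, applying this to $N\#(S^2\times S^2)$ gives $4b_2(N)\geq5|\sigma(N)|$, and so
\begin{equation}\label{eq:nine}
b_2^+(N)\leq 9\,b_2^-(N).
\end{equation}

Call a homology class or surface in a closed 4-manifold \emph{characteristic} if its mod 2 class is Poincar\'e dual to $w_2$. The next lemma is well known. Its proof is the trick of Kervaire and Milnor \cite{KM}, which is combined with gauge theory in \cite{Kik}, for example, and is carried out on diagrams in \cite{DV,LP}.

\begin{lemma}\label{lem:sphere}
A smoothly embedded characteristic sphere $S$ in a closed 4-manifold $Z$ satisfies $-S\cdot S\leq 9\,b_2(Z)$.
\end{lemma}

\begin{proof}
We may assume that $e=-S\cdot S$ is positive. In $Z\#(e-1)\CP$, tube $S$ to a projective line in each new summand. The result is a characteristic sphere of square $-1$. Since $w_2$ vanishes on its complement, blowing it down gives a closed spin manifold $N$. We have $b_2^+(N)\geq e-1$ and $b_2^-(N)\leq b_2(Z)-1$, so \eqref{eq:nine} gives $e-1\leq9(b_2(Z)-1)$.
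\end{proof}

\subsection{Small spin fillings of knot surgeries}

Recall the \emph{slam dunk} \cite[Section 5.3]{GS}: if a component of a surgery diagram has integer coefficient $a$ and a small meridian of it has coefficient $r\in\mathbb{Q}\cup\{\infty\}$, then one may erase the meridian and replace $a$ by $a-1/r$.

\begin{lemma}\label{lem:filling}
For each even integer $s\geq0$ there is a constant $C_s$ with the following property. For every knot $K\subset S^3$ and every integer $t$ coprime to $s$, the manifold $S^3_{s/t}(K)$ bounds a spin 4-manifold with $b_2\leq C_s$.
\end{lemma}

\begin{proof}
Let $m$ be a meridian of $K$, and let $U$ be a small meridian of $m$. Give $K,m,U$ the coefficients $0,0,s/t$. Two slam dunks leave $K$ with coefficient
\[
0-\cfrac{1}{0-\cfrac{1}{s/t}}=\frac st .
\]
This includes $s=0$, where the intermediate coefficient is $\infty$. So 2-handles attached along $K$ and $m$ form a cobordism from $\Lambda=S^3_{s/t}(U)$ to $S^3_{s/t}(K)$.

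This cobordism is spin. Indeed, $K$ lies in a ball in $\Lambda$ and has framing $0$, so every spin structure on $\Lambda$ extends over its handle. The curve $m$ links $U$ once, so it generates $H_1(\Lambda)=\Z/s$. As $s$ is even, $\Lambda$ has two spin structures, and they differ along $m$. Hence one of them extends over the handle on $m$ as well.

The manifold $\Lambda$ is a lens space of order $s$, or $S^1\times S^2$ if $s=0$. Thus, as $K$ and $t$ vary, only finitely many spin 3-manifolds occur as the incoming end of the cobordism, up to diffeomorphism. Fix a spin filling of each. Attaching the two 2-handles to the appropriate filling gives a spin filling of $S^3_{s/t}(K)$, and raises $b_2$ by at most two.
\end{proof}

\section{Proof of the main result}

If $S^3_{p,q}(L_n)$ is surgery on a knot, Lemma \ref{lem:filling} lets us close up the trace of $L_n$ with $b_2$ bounded independently of $n$. After one blow-up we will find a characteristic sphere of square about $-n^2$, which Lemma \ref{lem:sphere} forbids for large $n$.

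\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $s=|pq-1|$, an even number, and suppose that $Y=S^3_{p,q}(L_n)$ is surgery on a knot $K$. Mirroring $K$ if necessary, we may assume that the orientations agree. Since $H_1(Y)\cong\Z/s$, the slope is $s/t$ for some $t\in\Z$ coprime to $s$. By Lemma \ref{lem:filling}, $Y$ bounds a spin 4-manifold $W$ with $b_2(W)\leq C_s$.

Let $X$ be $B^4$ with 2-handles attached along $K_1,K_2$ with framings $p,q$, and let $x_1,x_2$ be the corresponding basis of $H_2(X)$. Set
\[
Z=X\cup_Y(-W).
\]
Turning $X$ upside down, we obtain $Z$ from $-W$ by adding two 2-handles and a 4-handle. Hence $b_2(Z)\leq C_s+2$.

The class $w_2(Z)$ vanishes on $W$, so it comes from $H^2(Z,W;\Z/2)\cong H_2(X;\Z/2)$. That is, it is dual to $a_1x_1+a_2x_2$ for some $a_1,a_2\in\{0,1\}$. By the Wu formula,
\[
1\equiv x_1\cdot x_1\equiv(a_1x_1+a_2x_2)\cdot x_1=a_1p\pm a_2\equiv a_1+a_2\pmod 2 .
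\]
So $x_i$ is characteristic in $Z$ for $i=1$ or $i=2$.

The knot $K_i$ is the closure of the $n$-strand braid $(\sigma_1\cdots\sigma_{n-1})^{n+1}$. In the trace of $K_i$, which lies in $X$, blow up and slide all $n$ strands over the new $(-1)$-framed unknot \cite[Section 5.1]{GS}. This removes the full twist $(\sigma_1\cdots\sigma_{n-1})^n$, and so turns $K_i$ into an unknot. The core of its handle and a disk in $B^4$ now form an embedded sphere $S\subset Z\#\CPbar$. Since the strands are coherently oriented,
\[
[S]=x_i+nE,\qquad S\cdot S=x_i\cdot x_i-n^2\leq\max(p,q)-n^2,
\]
where $E$ is a generator of $H_2(\CPbar)$. As $n$ is odd, $S$ is characteristic. Lemma \ref{lem:sphere} therefore gives
\begin{equation}\label{eq:bound}
n^2\leq\max(p,q)+9(C_s+3).
\end{equation}
The right side depends only on $p$ and $q$, so this fails for all large $n$.
\end{proof}

\begin{remark}\label{rem:explicit}
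To obtain a numerical bound, one can apply the even continued fractions of \cite[Section 2.1]{LP} directly to the meridian $m$. Let $u/v$ be a reduced fraction with $uv$ even. It is not an odd integer, so $|a-u/v|<1$ for some even $a$. Either $u/v=a$, or $u/v=a-1/r$, where $r=v/(av-u)$ is a fraction of the same kind whose denominator is smaller in absolute value. So for $s>0$, reverse slam dunks replace the meridian $m$ with coefficient $-t/s$ by a chain of at most $s$ evenly framed unknots. For $s=0$, take the empty chain. The trace of this chain together with the $0$-framed knot $K$ is spin, so we may take $C_s=s+1$. By \eqref{eq:bound}, the conclusion of Theorem \ref{thm:main} holds for every odd $n>0$ with
\[
n^2>9\,|pq-1|+\max(p,q)+36 .
\]
We have not optimized the constants; for $p=q=1$, the exact count in \cite{LP} covers all odd $n\geq3$.
\end{remark}

\end{document}
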